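\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title[Liftability of automorphism groups]{A liftability criterion for automorphism groups of K3 surfaces in positive characteristic}
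\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which groups of automorphisms of a K3 surface in characteristic $p>0$ lift to a projective model in characteristic $0$, for every $p$ and with no tameness assumption. In finite height every single automorphism lifts (Theorem~\ref{finite}). In the supersingular case the only obstruction is an explicit condition on lattices (Theorem~\ref{criterion}). We deduce that every supersingular K3 surface has, for every even $d$ with $12\le d\le 22$, an automorphism of Salem degree $d$ no power of which lifts. The bound $12$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>0$. By Deligne \cite{Del81}, $X$ has a projective model over a finite extension of the ring $W$ of Witt vectors of $k$. Given a subgroup $G\subset\Aut(X)$, we ask whether the model can be chosen so that $G$ acts on it.

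Esnault and Oguiso \cite[Thm.~6.4, Thm.~7.5]{EO15} constructed automorphisms of positive entropy for which this is impossible. They live on the supersingular surface of Artin invariant $1$, for $p=3$ and for $p$ large. For $p=3$ the entropy is the logarithm of a Salem number of degree $22$, so that no power lifts. Automorphisms of Salem degree $22$ were subsequently obtained in Artin invariant $1$ for all $p$ \cite{BC16,EOY16,Shi16,Sch16,Bra17}, and then in higher Artin invariant $\sigma$ \cite{Shi16,Yu18,Bra16}. The most general of these results, \cite[Thm.~1.2]{Bra16}, leaves out $(p,\sigma)=(2,10)$. In the other direction, Jang \cite[Thm.~3.3]{Jan17} proved lifting theorems for odd $p$. They cover automorphisms in finite height whose order on the transcendental part is prime to $p$, and automorphisms of supersingular surfaces of finite order prime to $p$, except symplectic ones when $\sigma=1$.

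\medskip

Our first result answers the question in general. Let $\delta:G\to k^\times$ be the character by which $G$ acts on $H^0(X,\Omega^2_X)$.

\begin{theorem}\label{A}
Let $p$ be any prime and $G\subset \Aut(X)$ any subgroup.
\begin{itemize}
\item[(1)] If $X$ has finite height, then $G$ lifts to a projective model if and only if it acts through a cyclic group on $\NS(X)^\perp\subset H^2(X,\Q_\ell(1))$. In particular every automorphism lifts.
\item[(2)] If $X$ is supersingular, then $G$ lifts to a projective model if and only if $G$ acts on some complex projective K3 surface $Y$ in such a way that
\begin{itemize}
\item[(a)] there is an equivariant isometric embedding $\NS(Y)\to\NS(X)$ whose image contains an ample class;
\item[(b)] every $g\in G$ has the same trace on $H^2(Y,\Z)$ and on $\NS(X)$;
\item[(c)] the character of $G$ on $H^0(Y,\Omega^2_Y)$ reduces to $\delta$ under some homomorphism to $k$ from the ring generated by its values.
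\end{itemize}
\end{itemize}
\end{theorem}

In (2), the surface $Y$ is not assumed to reduce to $X$. Theorem~\ref{criterion} is a more precise statement, in which $Y$ is replaced by a numerical condition on a sublattice of $\NS(X)$.

\medskip

Let now $f\in\Aut(X)$ have positive entropy. Its characteristic polynomial on $\NS(X)$ is a product of cyclotomic polynomials and one Salem polynomial (see \cite[Prop.~3.1]{EO15}). The degree $d$ of the latter is the {\it Salem degree} of $f$. We write $S_f\subset \NS(X)$ for the kernel of the Salem factor; it is a hyperbolic lattice of rank $d$. Let $U$ be the hyperbolic plane, and put $U^a=0$ for $a\le0$.

\begin{theorem}\label{B}
Let $X$ be supersingular of Artin invariant $\sigma$, and let $f$ have Salem degree $d$. Some power $f^j$, $j\ne0$, lifts to characteristic $0$ if and only if $S_f\otimes\Z_p$ contains $U^{d-11}\otimes \Z_p$. If $d\le10$, some power lifts to a projective model. If $d\ge22-\sigma$, no power lifts.
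\end{theorem}

Here models are allowed to be algebraic spaces. Between the two bounds, both possibilities occur on every surface.

\begin{theorem}\label{C}
Let $X$ be any supersingular K3 surface, in any characteristic, and let $d$ be even.
\begin{itemize}
\item[(1)] If $12\le d\le22$, then $X$ has an automorphism $f$ of Salem degree $d$ such that no $f^j$, $j\neq 0$, lifts to characteristic $0$.
\item[(2)] If $4\le d\le21-\sigma$, then $X$ has an automorphism of Salem degree $d$ which lifts to a projective model.
\end{itemize}
\end{theorem}

So the phenomenon found in \cite{EO15} in degree $22$ begins exactly in degree $12$, whatever $p$ and $\sigma$ are.

\medskip

In the supersingular case, we show that the locus in the deformation space to which everything extends is too large to lie in characteristic $p$. For line bundles this is the method of \cite{Del81} and \cite[App.~A]{LO15}. The new difficulty is to count the equations of an automorphism which is to act on the $2$-form by a root of unity of order divisible by $p$. We do this with a matrix factorization, in Eisenbud's sense, of a cyclotomic polynomial. The idea of bounding dimensions by curvilinear obstructions alone goes back to Kawamata \cite{Kaw95}. In finite height, the closest earlier constructions besides Jang's are the liftings of Nygaard--Ogus \cite{NO85} for $p\ge5$ and those of Ito--Ito--Koshikawa \cite{IIK21} over finite fields. The proof of Theorem~\ref{C} uses the known case $d=22$, $\sigma=1$, together with ideas from \cite{BC16} and \cite{Bra16}.

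Theorem~\ref{A} is proved in Sections~\ref{sec:lattices}--\ref{sec:finite}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{sec:entropy}.

\section{Notations and formulation of the criterion}

\subsection{Models and lifts}\label{ss:models}
Fix an algebraic closure $\bar K$ of $W[1/p]$. A {\it model} of $X$ is a smooth proper algebraic space $\sX$ with special fibre $X$ over the ring of integers $R$ of a finite extension of $W[1/p]$ in $\bar K$. An automorphism or a line bundle {\it lifts} if it extends to $\sX$. The extension is then unique. We replace $R$ by finite extensions without comment.

The geometric generic fibre descends to a countable field, and so gives a complex projective K3 surface $Y$. Specialization gives an isometric embedding $\NS(Y)\to\NS(X)$ and an isomorphism on $\ell$-adic cohomology. Both commute with the automorphisms which lift. Automorphisms always act by pull-back, and we write $gx$ for $g^*x$. We refer to \cite{Huy16} for standard facts on K3 surfaces.

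\subsection{Lattices and crystals}
Put $N=\NS(X)$, $H=H^2_{\rm cris}(X/W)$ and $H_k=H/pH=H^2_{\rm dR}(X)$. On an even lattice we put $q(x)=(x,x)/2$. Let $F$ be the Frobenius of $H$, and $\varphi=F/p$. By Mazur's theorem, the kernel of $F$ on $H_k$ is the hyperplane $\Fil^1$ of the Hodge filtration. Let $\omega$ span $\Fil^2$, so that $\Fil^1=\omega^\perp$. The submodule $N\otimes\Z_p\subset H^{\varphi=1}$ is primitive \cite[II.5]{Ill79}.

By the Tate conjecture \cite{MP15,KMP16,IIK21}, either $X$ has finite height, or it is {\it supersingular}, that is, its Picard number $\rho(X)$ is $22$.

In finite height there is a slope decomposition $H=H_{<1}\oplus H_{=1}\oplus H_{>1}$ \cite{Kat79}. The outer terms are dual to each other, and are simple as isocrystals. One has $H_{=1}=H^{\varphi=1}\otimes W$ and $\omega\in H_{>1}/p$. Hence
\begin{equation}\label{inj}
(N\otimes k)\oplus k\omega\to H_k\quad\text{is injective in finite height.}
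\end{equation}

In the supersingular case $N^\vee/N\cong(\Z/p)^{2\sigma}$ with $1\le\sigma\le10$. By the classification of these lattices \cite{Ogu79,RS81}, the form $q$ vanishes on the $2\sigma$-dimensional radical of $N/pN$, and
\begin{equation}\label{witt}
(N/pN)/{\rm rad}\ \cong\ U^{10-\sigma}\oplus(\text{anisotropic plane}).
\end{equation}

The next lemma is due to Ogus \cite[\S3]{Ogu79} for odd $p$. We recall the argument, which applies to all $p$.

\begin{lemma}\label{chain}
Let $X$ be supersingular.
\begin{itemize}
\item[(1)] $N^\vee\otimes W=\sum_{j=0}^\sigma\varphi^jH$. The eigenvalues of $g\in\Aut(X)$ on $(N^\vee\otimes W)/H$ are $\delta(g)^{-p},\dots,\delta(g)^{-p^\sigma}$.
\item[(2)] The kernel of $\delta:\Z[\Aut(X)]\to k$ annihilates $N^\vee/N$.
\end{itemize}
\end{lemma}

\begin{proof}
As $N\otimes \Z_p=H^{\varphi=1}$, the largest $\varphi$-stable lattice in $H$ is $N\otimes W$. Dually, the smallest one containing $H$ is $N^\vee\otimes W$. For $j\ge0$ put
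$$H^{(j)}=H+\dots+\varphi^jH,\qquad H^{(-j)}=H\cap\dots\cap\varphi^{-j}H.$$
Then $H^{(0)}/H^{(-1)}=H^2(X,\sO_X)$, on which $g$ acts by $\delta(g)^{-1}$. The map $H^{(j)}/H^{(j-1)}\to H^{(j+1)}/H^{(j)}$ induced by $\varphi$ is surjective for $j\ge0$ and injective for $j\le0$. So the chain passes from $N\otimes W$ to $N^\vee\otimes W$ in $2\sigma$ steps of length one, and $\varphi$ maps each step bijectively to the next. This gives (1).

If $x$ generates the lowest step, the $\varphi^jx$ generate $(N^\vee/N)\otimes W$. An element of the group ring which kills $H^2(X,\sO_X)$ kills the class of $x$, hence all of $N^\vee/N$. Taking adjoints for the discriminant form gives (2).
\end{proof}

\subsection{Deformations}\label{ss:def}
We recall some results of \cite{Del81}. The universal deformation ring of $X$ is $P_0=W[[t_1,\dots,t_{20}]]$. Let $\sH$ be the second de Rham cohomology of the universal family, and let $\omega$ also denote a generator of $\Fil^2\sH$. Let $\nabla_a$ be the Gau{\ss}--Manin derivative along $\partial/\partial t_a$, and $\nabla_v=\sum v_a\nabla_a$. Then $\omega,\nabla_1\omega,\dots,\nabla_{20}\omega$ is a basis of $\Fil^1\sH$. The locus to which a non-trivial line bundle $L$ extends is given by one equation $z_L\neq0$.

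An automorphism $g$ induces an automorphism $\alpha_g$ of $P_0$ and an $\alpha_g$-semilinear automorphism $\tilde g$ of $\sH$. We write $\tilde g\omega=\lambda_g\omega$. It extends to the deformation given by $y:P_0\to A$ if and only if $y\circ\alpha_g=y$, and it then multiplies the $2$-form by $y(\lambda_g)$.

A formal deformation to which a primitive nef and big class extends is algebraizable as an algebraic space, because quasi-polarized K3 surfaces form a Deligne--Mumford stack \cite[Prop.~2.1]{Mau14}. It is projective if the class is ample. Its line bundles and automorphisms algebraize by Grothendieck's existence theorem.

\subsection{Consequences of the theory in characteristic $0$}

\begin{lemma}\label{torelli}
Let $M\subset N$ be a primitive sublattice which contains an ample class $h$ and lifts to a model $\sX$. Let $\gamma\in{\rm O}(M)$ be trivial on $M^\vee/M$, with $\gamma h$ ample. Then some automorphism of $\sX$ acts as $\gamma$ on $M$, and trivially on $M^\perp$ in the $\ell$-adic and crystalline cohomology of $X$.
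\end{lemma}

\begin{proof}
The lattice $M$ is primitive in $H^2(Y,\Z)$, and $\gamma$ extends by the identity to a Hodge isometry. By the Torelli theorem this comes from an automorphism of $Y$. Since $h$ and $\gamma h$ are relatively ample, it extends to $\sX$ by \cite{MM64}. For crystalline cohomology use the comparison with de Rham cohomology \cite{BO83}.
\end{proof}

\begin{corollary}\label{finiteorder}
If $X$ has finite height, every $g\in\Aut(X)$ has finite order on $N^\perp$, in $\ell$-adic and in crystalline cohomology.
\end{corollary}

\begin{proof}
By \cite[\S4]{LM18}, the locus to which all of $N$ extends is smooth over $W$, of relative dimension $20-\rho(X)$. So by Lemma~\ref{torelli} some power $a$ of $g$ agrees on $N$ with an automorphism $b$ which is trivial on $N^\perp$. The elements $a^ib^{-i}$ lie in the kernel of $\Aut(X)\to{\rm O}(N)$, which is finite. Two of them coincide, so $a^j=b^j$ for some $j>0$.
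\end{proof}

The characteristic polynomials in the two theories agree and have integer coefficients \cite{KM74}.

For a K3 surface $Z$ over $B/E$, where $(B,(E))$ is a bounded prism, let $\fM(Z)$ be its second prismatic cohomology group \cite[Thm.~1.8]{BS22}. Our rings $B$ will be complete noetherian local with residue field $k$. As the de Rham cohomology of the closed fibre lies in even degrees, $\fM(Z)$ is then free of rank $22$ and commutes with base change. The cup product takes values in a free module of rank one, which we trivialize. If $\phi$ is the Frobenius of $B$, then $\phi^*\fM(Z)/E=H^2_{\rm dR}(Z)$, and $\phi^*\fM(X)=H$ for $(B,E)=(W,p)$.

\begin{lemma}\label{even}
Let $\sX$ be a projective model over $R=W[[u]]/E$, where $E$ is Eisenstein and $\phi(u)=u^p$. Then $\fM(\sX)$ is even. In particular $H$ is even.
\end{lemma}

\begin{proof}
We may assume $p=2$. Let $C$ be the completion of $\bar K$. Over $W(C^\flat)$ the form becomes that of $H^2(Y,\Z_2)$, which is even (\cite[Thm.~1.8]{BMS18}, \cite[\S17]{BS22}). It remains to note that $W[[u]]/2\to C^\flat$ is injective.
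\end{proof}

\subsection{The criterion}
From here to the end of Section~\ref{sec:lifting}, $X$ is supersingular and $G\subset\Aut(X)$. For a character $\chi:G\to\bar K^\times$ with image $\mu_n$, let $I_\chi$ be the kernel of the induced map from $\Z[G]$ onto the cyclotomic ring $\Z[\zeta_n]$. Let $\Phi_n$ be the $n$-th cyclotomic polynomial.

\begin{definition}
A {\it datum} for $G$ is a pair $(M,\chi)$, where $M\subset N$ is a primitive $G$-stable sublattice containing a nef and big class, and $\chi$ is a character of finite order $n$ which reduces to $\delta$, such that $I_\chi$ kills $M^\perp$. We put
$$r={\rm rank}\,M,\qquad m=(22-r)/\deg\Phi_n.$$
\end{definition}

By Lemma~\ref{chain}(2), $I_\chi N^\vee\subset N\cap M_\Q=M$. Since $M^\vee$ is the orthogonal projection of $N^\vee$, we get
\begin{equation}\label{kill}
I_\chi M^\vee\subset M.
\end{equation}
Thus $M^\vee/M$ is a $\Z[\zeta_n]$-module.

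\begin{theorem}\label{criterion}
For a datum $(M,\chi)$ the following are equivalent.
\begin{itemize}
\item[(1)] There is a model to which $M$ and $G$ lift, and on whose relative $2$-form $G$ acts by $\chi$.
\item[(2)] There are an action of $G$ on the K3 lattice $\Lambda$, a $G$-stable sublattice $M'\subset M$ of finite index, and a primitive equivariant embedding $M'\subset\Lambda$ whose orthogonal complement is killed by $I_\chi$.
\item[(3)] Either $n\le2$ and $M\otimes\Z_p$ contains $U^{r-11}\otimes\Z_p$, or $n\ge3$ and the $\Z[\zeta_n]$-module $M^\vee/M$ is generated by $m$ elements.
\end{itemize}
The model in {\rm (1)} is projective if $M$ contains an ample class.
\end{theorem}

\section{Sublattices of the K3 lattice}\label{sec:lattices}

\begin{lemma}\label{planes}
A subspace $V$ of codimension $c$ in the quadratic space $U^a$ over $\F_p$ contains $U^{a-c}$. Consequently, if $M'\subset\Lambda$ is primitive of rank $r$, then $M'\otimes\Z_p$ contains $U^{r-11}\otimes\Z_p$.
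\end{lemma}

\begin{proof}
Write $V=U^b\oplus V_0$ with $b$ maximal. By Witt's theorem $V_0\subset U^{a-b}$. Since $V_0$ contains no hyperbolic plane, its vectors with $q=0$ are orthogonal to $V_0$, and they form a subspace $Z$. The space $V_0/Z$ is anisotropic in $Z^\perp/Z\cong U^{a-b-\dim Z}$, so it meets a maximal totally singular subspace trivially. Hence $2a-c-2b=\dim V_0\le a-b$, that is, $b\ge a-c$. The last assertion follows from $\Lambda/p\Lambda\cong U^{11}$ and Hensel's lemma.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{criterion}]
Given (1), take $\Lambda=H^2(Y,\Z)$ and $M'=M$. The complement is killed by $I_\chi$, as one sees in $\ell$-adic cohomology.

Assume (2). If $n\le2$, apply Lemma~\ref{planes}. Let $n\ge3$, and let $T'$ be the complement of $M'$. Then $M'^\vee/M'\cong T'^\vee/T'$ is a finite quotient of a projective $\Z[\zeta_n]$-module of rank $m$. As $\Z[\zeta_n]$ is a Dedekind ring, all its subquotients are generated by $m$ elements. One of them is $M^\vee/M$.
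\end{proof}

\section{Deformations in characteristic $p$}

Let $\fq\subset k[[t_1,\dots,t_{20}]]$ be a prime ideal, and put $s=\dim k[[t]]/\fq$. Assume that a primitive nef and big class extends over $k[[t]]/\fq$. Let $\bar X$ be the geometric generic fibre of the resulting family. We mark its invariants with a bar. Note that $\bar N\subset N$.

\begin{proposition}\label{upper}
\begin{itemize}
\item[(1)] If $\bar X$ has finite height, then $s\le20-\rho(\bar X)$. If it is supersingular, then $s\le\bar\sigma-1$.
\item[(2)] Let $(M,\chi)$ satisfy condition {\rm (3)} of Theorem~\ref{criterion}, and assume that $M$ extends over $k[[t]]/\fq$. If $n\le2$, then $s\le m-2$. If $n\ge3$, and some $f\in G$ with $\chi(f)$ of order $n$ extends and acts on the $2$-form by the constant $\delta(f)$, then $s\le m-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Locally at $\fq$, the ideal $\fq$ has $20-s$ generators. So there are $s$ vector fields $v$ tangent to $k[[t]]/\fq$ which are linearly independent over its fraction field. Together with $\omega$, the vectors $\nabla_v\omega$ span a subspace $V\subset \Fil^1H^2_{\rm dR}(\bar X)$ of dimension $s+1$. Every line bundle on $\bar X$ is defined over a separable extension of the fraction field, to which the vector fields extend. Its Chern class is horizontal and orthogonal to $\omega$. Hence $V\perp c_1(\bar N)$.

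In finite height, (1) now follows from \eqref{inj}. In the supersingular case it follows from
\begin{equation}\label{perp}
V\subset c_1(\bar N)^\perp=(p\bar N^\vee\otimes \bar W)/p\bar H\cong(\bar N^\vee\otimes \bar W)/\bar H.
\end{equation}

We prove (2). Let $n\le2$, so that $m=22-r$. In finite height use $\rho(\bar X)\ge r$. Otherwise \eqref{witt} gives $r-11\le10-\bar\sigma$, so $s\le \bar\sigma-1\le m-2$.

Let $n\ge3$ and $\delta=\delta(f)$. As $f$ is horizontal, it acts on $V$ by $\delta$. We have to show $\dim V\le m$. Note that $M$ is primitive in $\bar N$.

Suppose that $\bar X$ has finite height, and let $T$ be the orthogonal complement of $M$ in $\bar H$. By \eqref{inj}, $c_1(M)^\perp=T/pT$. The characteristic polynomial of $f$ on $T$ is $\Phi_n^m$. Its order on $T$ is finite, by Corollary~\ref{finiteorder} and because $M^\perp\cap\bar N$ is definite. So $T$ is projective of rank $m$ over the regular ring $\bar W[x]/\Phi_n$, and the $\delta$-eigenspace of $T/pT$ has dimension $m$.

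Suppose that $\bar X$ is supersingular. By \eqref{kill}, $\bar N^\vee/M$ is a module over $\Z[f]/\Phi_n(f)=\Z[\zeta_n]$. It is an extension of $M^\vee/M$ by a projective module of rank $m$. By Lemma~\ref{chain}(2), its quotient $\bar N^\vee/\bar N$ is a vector space over $\F_p(\delta)$, whose dimension is therefore at most $2m$. So $\bar\sigma\le mc$, where $c=[\F_p(\delta):\F_p]$. The sequence $\delta^{-p},\dots,\delta^{-p^{\bar\sigma}}$ repeats a value only after $c$ steps, so it contains $\delta$ at most $m$ times. We conclude by \eqref{perp} and Lemma~\ref{chain}(1).
\end{proof}

\begin{corollary}\label{evenuniv}
The cup product on $\sH$ is even.
\end{corollary}

\begin{proof}
Let $p=2$, and let $L$ be primitive and ample. A component of $\{z_L=0\}\subset{\rm Spec}\,k[[t]]$ has dimension at least $19$. By Proposition~\ref{upper}(1) it is a divisor, with $\rho(\bar X)=1$. Varying $L$, we get infinitely many prime divisors. For $x\in\sH$, the function $(x,x)$ mod $2$ vanishes on all of them, by Lemma~\ref{even} applied to $\bar X$. So it is zero.
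\end{proof}

\section{Lifting automorphisms of supersingular K3 surfaces}\label{sec:lifting}

We fix a datum $(M,\chi)$ and a basis $L_1,\dots,L_r$ of $M$. Let $\eta$ span the line $F(H_k)$. Both $\omega$ and $\eta$ lie in the image of $pN^\vee\otimes W$ in $H_k$. For $\omega$ this is because it is orthogonal to $N$, and for $\eta$ it follows from Lemma~\ref{chain}(1). The pairing vanishes on this image, since $pN^\vee\subset N$. In particular $\eta\in\Fil^1$, so Frobenius is zero on $H^2(X,\sO_X)$.

\subsection{One step along an arc}
An {\it arc} is a local $W$-homomorphism $y:P_0\to R$ to a complete discrete valuation ring with residue field $k$, of either characteristic. Let $\pi$ be a uniformizer, $e\le\infty$ the valuation of $p$, and $X_i$ the induced deformation over $R/\pi^i$.

Fix $i\ge1$. Put $A=R/\pi^{i+1}$ and $H_A=\sH\otimes_yA$, and let $\omega_A$ be the image of $\omega$. We call the step {\it exceptional} if $p=2$ and $i=e$. Put $\varpi=2$ in this case and $\varpi=\pi^i$ otherwise. Multiplication by $\varpi$ identifies $H_k$ with $\varpi H_A$.

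\begin{lemma}\label{step}
Assume that $M$ and a subgroup $G'\subset G$ extend to $X_i$.
\begin{itemize}
\item[(1)] The quadratic module $H_A$ is the base change of an even unimodular module $H_\sD$ over a $p$-torsion-free local $W$-algebra $\sD$. The module $H_\sD$ carries an action of $G'$ and an equivariant isometric map $\iota:M\otimes\sD\to H_\sD$, lifting those on $H_k$. If $\iota^*:H_\sD\to M^\vee\otimes\sD$ is the adjoint, then
$$a=\iota\circ a\circ\iota^*\quad\text{on }H_\sD\quad\text{for all }a\in I_\chi\cap\Z[G'].$$
Here the middle map is $a:M^\vee\to M$, see \eqref{kill}.
\item[(2)] After multiplying the $z_{L_l}$ by units independent of $y$ and $i$, one has $(\iota L_l,\omega_A)=y(z_{L_l})$ in $A$.
\item[(3)] For $g\in G'$ write $y(t_a-\alpha_gt_a)=\varpi v_a$ in $A$, with $v\in k^{20}$. Then
$$g\omega_A=y(\lambda_g)\omega_A+\varpi\, g\bigl(\nabla_v\omega+\psi(v)\bigr),$$
where $\psi(v)\in k\eta$, and $\psi(v)=0$ whenever $\nabla_v\omega\in k\omega+k\eta$ in $H_k$.
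\end{itemize}
\end{lemma}

\begin{proof}
Let $j=\min(i,e)$, so that $R/\pi^j=k[u]/u^j$. Give $\pi^jA$ the standard divided powers of $(p)$ if $e\le i$, and the trivial ones if $e>i$. Recall that $v_p(\nu!)\le(\nu-1)/(p-1)$, with equality for $p=2$ exactly when $\nu$ is a power of $2$. It follows that $\gamma_\nu(\varpi c)=0$ for all $\nu\ge2$, except that in an exceptional step $\gamma_{2^b}(2c)=2c^{2^b}$ for all $b$.

(1) Let $\sD$ be the $p$-adic completion of $W[u,\,u^{j\nu}/\nu!:\nu\ge1]$. It is a subring of $W[1/p][[u]]$, and maps to $A$ by $u\mapsto\pi$. Put $H_\sD=H^2_{\rm cris}(X_j/\sD)$, and let $\iota$ be the crystalline Chern class. The module $H_\sD$ is the pull-back of $\sH$ along a lift $P_0\to W[[u]]$ of $y$, so it is even by Corollary~\ref{evenuniv}. The endomorphism $a-\iota a\iota^*$ is horizontal. It vanishes at $u=0$, since $a$ kills $M^\perp$. A horizontal section over $W[1/p][[u]]$ is determined by its value at $0$, so the endomorphism is zero.

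(2) The obstruction to extending $L=L_l$ from $X_i$ to $X_{i+1}$ is pulled back from the universal one, for the extension $P_0/\mathfrak m z_L\to P_0/z_L$. So it equals $y(z_L)$ times a fixed non-zero class in $H^2(X,\sO_X)$. The image of $\iota L$ in $H_A/\Fil^1$ is, up to a universal sign, the divided power logarithm of this obstruction. This follows from the definition of the crystalline Chern class, see \cite[\S3]{BO83}. In a non-exceptional step $\log(1+\varpi c)=\varpi c$. In an exceptional step $\log(1+2c)=2(c-c^2)$, and the second term contributes nothing since Frobenius is zero on $H^2(X,\sO_X)$.

(3) The action of $g$ on $H_A$ is the Taylor isomorphism between the points $y$ and $y\circ\alpha_g$, followed by $\tilde g$. This gives the formula, with $\psi=0$ in a non-exceptional step, and with
$$\psi(v)=\sum_a\sum_{b\ge1}v_a^{2^b}\,\nabla_a^{2^b}\omega\in H_k$$
in an exceptional one. Consider the latter case. Modulo $2$ the operator $\nabla_a^2$ is linear, so we may replace $\omega$ by any section with the same value in $H_k$.

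Lift this value to $\tilde\omega\in 2N^\vee\otimes W\subset H$, and put $x_0=\varphi^{-1}\tilde\omega$. Then $x_0\in2N^\vee\otimes W$ and $Fx_0\in2H$. So $x_0$ is the value at $t=0$ of some $x\in\Fil^1\sH+2\sH$. For the Frobenius lift $t_a\mapsto t_a^2$ we have $\nabla_aF=2t_aF\nabla_a$. The section $w=Fx/2\in\sH$ has value $\tilde\omega$, and
$$\nabla_aw=t_aF\nabla_ax,\qquad\nabla_a^2w\equiv F\nabla_ax,\qquad\nabla_a^3w\equiv0\pmod2.$$
Hence $\psi(v)=F(\nabla_vx)\in k\eta$. This vanishes if $(\nabla_vx,\omega)=0$ in $k$. Since $(x,\omega)\in2P_0$, that is equivalent to $(x_0,\nabla_v\omega)=0$. Finally $x_0$ is orthogonal to $\omega$ and $\eta$ in $H_k$, as all three lie in the image of $2N^\vee\otimes W$.
\end{proof}

\begin{corollary}\label{sign}
If $M$ extends along an arc, then so does every $g\in G$ with $\chi(g)=\pm1$, and $g$ acts on the $2$-form by $\chi(g)$.
\end{corollary}

\begin{proof}
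Suppose that $g$ extends to $X_i$. By Lemma~\ref{step}(2), $\iota^*\omega_A=0$. By (1), $g\omega_A=\chi(g)\omega_A$. By (3), $\nabla_v\omega+\psi(v)\in k\omega$. This forces first $\psi(v)=0$ and then $v=0$. So $g$ extends to $X_{i+1}$, and $y(\lambda_g)=\chi(g)$ in $A$.
\end{proof}

We shall use the following standard fact. If $B$ is a complete noetherian local domain with residue field $k$, and $x$ is a non-zero element of its maximal ideal, then there is a local map from $B$ to a complete discrete valuation ring with residue field $k$ which does not kill $x$. Indeed, one normalizes a one-dimensional integral quotient in which $x\ne0$.

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{criterion} for $n\le2$]
Every component of the locus $z_{L_1}=\dots=z_{L_r}=0$ in ${\rm Spec}\,P_0$ has dimension at least $21-r=m-1$. By Proposition~\ref{upper}, $p$ does not vanish on it. So $M$ extends along an arc of characteristic $0$. We conclude by Corollary~\ref{sign} and \S\ref{ss:def}.
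\end{proof}

\subsection{A periodic complex}
Now let $n\ge3$. Choose $f\in G$ such that $\zeta=\chi(f)$ has order $n$. Put $O=W[\zeta]$ and write $\Phi_n(x)=(x-\zeta)\Psi(x)$. We abbreviate $\Phi=\Phi_n(f)$ and $\Psi=\Psi(f)$. Let $H_\sD$ be as in Lemma~\ref{step} with $f\in G'$, or else let $\sD=W$ and $H_\sD=H$. On the $\sD\otimes_WO$-module
$$\sE=(H_\sD\oplus M^\vee\otimes\sD)\otimes_WO$$
define
\begin{align*}
d_1(h,\mu)&=\bigl((f-\zeta)h-\iota\Phi\mu,\ \iota^*h-\Psi\mu\bigr),\\
d_2(h,\mu)&=\bigl(\Psi h-\iota\Phi\mu,\ \iota^*h-(f-\zeta)\mu\bigr).
\end{align*}
Since $\Phi=\iota\Phi\iota^*$ and $\iota^*\iota$ is the inclusion $M\subset M^\vee$, we have $d_1d_2=d_2d_1=0$. The reduction $\sE_k=H_k\oplus(M^\vee\otimes k)$ of this complex does not depend on $\sD$.

\begin{lemma}\label{complex}
\begin{itemize}
\item[(1)] The periodic complex $(\sE,d_1,d_2)$ is split exact, and $\ker d_1$ has rank $m+r$.
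\item[(2)] The quadratic form $b(\mu)=q(\Psi\mu)$ on $M^\vee\otimes O$ takes values in $O$, and $q(h)=b(\mu)$ for all $(h,\mu)\in\ker d_1$. This identity persists after any base change.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A complex of finite free modules over a local ring is split exact if it is exact over the residue field. So it suffices to prove exactness for $\sD=W$: the complex is then split over $O$, and $\sE_k$ is exact.

For a finitely generated module $Z$ over $B=W[x]/\Phi_n$, the periodic complex $(Z\otimes_WO,\,x-\zeta,\,\Psi(x))$ is exact. This is clear for $Z=B$. In general $Z$ has a two-term projective resolution, as $B$ is a product of discrete valuation rings.

Now filter $\sE$ by the subcomplexes $(\ker\iota^*\oplus0)\otimes O$ and $(H\oplus\iota^*H)\otimes O$. Up to sign and shift, the first and last graded pieces are the complexes just considered, for the $B$-modules $\ker\iota^*$ and ${\rm coker}\,\iota^*$. The middle piece is $(\iota^*H\oplus\iota^*H)\otimes O$. On it,
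$$d_1(z,\mu)=((f-\zeta)w,w),\qquad d_2(z,\mu)=(\Psi w',w'),$$
where $w=z-\Psi\mu$ and $w'=z-(f-\zeta)\mu$. This is visibly exact. The kernels of $d_1$ on the three pieces have ranks $m$, $r$ and $0$.

(2) Since $\zeta^2\ne1$, every $\zeta$-eigenvector of $f$ in a $p$-torsion-free module is isotropic. After inverting $p$, an element $(h,\mu)$ of $\ker d_1$ satisfies $h=\Psi\mu+\tau$, where $\tau\in M^\perp$ is such an eigenvector. So $q(h)=b(\mu)$.

The polar form of $b$ is $(\Psi(f^{-1})\Psi(f)\mu,\mu')$. It is integral by \eqref{kill}, because $\Phi_n(x)$ divides $\Psi(x^{-1})\Psi(x)$ in $O[x^{\pm1}]$. So it suffices to check the integrality of $b$ on generators. By Lemma~\ref{chain}(1), $M^\vee\otimes W$ is spanned by the elements $\iota^*h$ with $h$ in one of the lattices $\varphi^jH$. These lattices are even and $f$-stable, so $b(\iota^*h)=q(\Psi h)\in O$. The last assertion follows from (1).
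\end{proof}

We have $(\omega,0)\in\ker d_1$ in $\sE_k$. Polarizing the identity in (2) against this vector shows that $\ker d_1\subset\Fil^1\oplus(M^\vee\otimes k)$. Hence
$$V_0:=d_1\bigl(\Fil^1\oplus(M^\vee\otimes k)\bigr)\subset\Fil^1\oplus(M^\vee\otimes k)$$
has dimension $(21+r)-(m+r)=21-m$.

\subsection{Counting equations}
Put $P=P_0\otimes_WO$. Let $I\subset P$ be the ideal generated by $\lambda_f-\zeta$, the $t_a-\alpha_ft_a$ and the $z_{L_l}$. It is a proper ideal, since $\zeta$ reduces to $\delta(f)$. It defines the locus to which $M$ and $f$ extend with multiplier $\zeta$.

\begin{proposition}\label{lower}
The closed set $V(I)\subset {\rm Spec}\,P$ can be defined by $21-m$ equations. Hence all its components have dimension at least $m$.
\end{proposition}

\begin{proof}
Let $L_l^\vee$ be the dual basis of $M^\vee$. The generators of $I$ are the coordinates, in a suitable basis, of
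$$\xi=\Bigl((\lambda_f-\zeta)\omega+\sum_a(t_a-\alpha_ft_a)\tilde f\nabla_a\omega,\ \ \sum_lz_{L_l}L_l^\vee\Bigr)\in(\Fil^1\sH\otimes_{P_0}P)\oplus(M^\vee\otimes P).$$
Choose a linear map $\theta:\Fil^1\oplus(M^\vee\otimes k)\to k^{21-m}$ which is injective on $V_0$. If $(\eta,0)\notin V_0$, choose it so that moreover $\theta(\eta,0)=0$. Lift $\theta$ to a $P$-linear map. We claim that the equations $\theta(\xi)=0$ define $V(I)$.

If not, there is an arc $y:P\to R$ with $y(\theta(\xi))=0$ and $y(I)R=\pi^iR$ for some finite $i\ge1$. Then $M$ and $f$ extend to $X_i$. Over $A=R/\pi^{i+1}$ we have $y(\xi)=\varpi o_0$, where $o_0\ne0$ and $\theta(o_0)=0$. By Lemma~\ref{step}(2),(3),
$$d_1(\omega_A,0)=\varpi o,\qquad o=o_0+(f\psi(v),0).$$

We show that $o\in V_0$. Since $d_2o=0$, we can write $o=d_1(h,\mu)$ in $\sE_k$. Then $(\omega_A-\varpi h,-\varpi\mu)$ is in the kernel of $d_1$ over $A$. As $q(\omega_A)=0$ and $\varpi^2=0$, Lemma~\ref{complex}(2) gives $\varpi(\omega,h)=0$. So $h\in\Fil^1$ and $o\in V_0$.

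Recall that $o-o_0$ is a multiple of $(\eta,0)$. If $(\eta,0)\in V_0$, then $o_0\in V_0\cap\ker\theta=0$, a contradiction. Otherwise $\theta(o)=0$, so $o=0$ and $o_0=(-f\psi(v),0)$. The first component of $o_0$ is congruent to $f\nabla_v\omega$ modulo $k\omega$. Hence $\nabla_v\omega\in k\omega+k\eta$. Then $\psi(v)=0$ and $o_0=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{criterion} for $n\ge3$]
By Propositions~\ref{upper} and~\ref{lower}, $p$ vanishes on no component of $V(I)$. So $V(I)$ contains an arc of characteristic $0$. Along it $M$ extends, $f$ extends with multiplier $\zeta$, and $\ker\chi$ extends with multiplier $1$ by Corollary~\ref{sign}. The group $G$ is generated by $f$ and $\ker\chi$. We conclude by \S\ref{ss:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
If $G$ lifts, take $Y$ as in \S\ref{ss:models}. Conversely, let $Y$ be given. The character $\chi$ of $G$ on $H^0(Y,\Omega^2_Y)$ has finite order, and $I_\chi$ kills the transcendental lattice $T(Y)$. By (c) we can embed the values of $\chi$ in $\bar K$ so that it reduces to $\delta$. Let $M$ be the saturation of $\NS(Y)$ in $N$. The group $G$ acts on $T(Y)$ and on the definite lattice $M^\perp$ through finite groups, with the same character by (b). So $I_\chi$ kills $M^\perp$, and $(M,\chi)$ is a datum. It satisfies condition (2) of Theorem~\ref{criterion} with $M'=\NS(Y)$.
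\end{proof}

\begin{remark}
For trivial $G$, Theorem~\ref{criterion} says which primitive sublattices containing a nef and big class lift. Those of rank at most $11$ always do.

As a wild example, every involution $f$ lifts when $p=2$. If the invariant lattice has rank at most $11$, take it as $M$, with $\chi(f)=-1$. Otherwise take $\chi=1$, and let $M$ be the saturation of the span of the anti-invariant lattice and an invariant ample class. In both cases $r\le11$.
\end{remark}

\section{Lifting automorphisms of K3 surfaces of finite height}\label{sec:finite}

In this section $X$ has finite height, $r=\rho(X)$, and $T$ is the orthogonal complement of $N$ in $H$.

\begin{lemma}\label{cyclo}
For $f\in\Aut(X)$ there is an $n$ such that $\Phi_n(f)=0$ on $T$.
\end{lemma}

\begin{proof}
By Corollary~\ref{finiteorder}, $f$ has finite order on $T$. As $H_{<1}$ is simple, some $\Phi_n(f)$ kills it, and hence kills $H_{>1}$ too. For $n'\neq n$, let $T'$ be the kernel of $\Phi_{n'}(f)$ on $N^\perp$, in rational crystalline or $\ell$-adic cohomology. It is cut out by an algebraic correspondence, and its only slope is $1$.

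Spread out $X$, $N$ and $f$ over a smooth variety over a finite field. After shrinking, $T'$ has slope $1$ at all closed points \cite{Kat79}. At such a point the characteristic polynomial of Frobenius on $T'(1)$ is rational and independent of the cohomology theory \cite{KM74}. Its roots have absolute value $1$ at all places, so they are roots of unity, of bounded order. By Chebotarev's theorem an open subgroup of the Galois group of the function field acts unipotently on the $\ell$-adic space $T'(1)$. If $T'\ne0$, it fixes a non-zero vector. By the Tate conjecture over finitely generated fields \cite{MP15,KMP16,IIK21}, this vector lies in $N\otimes\Q_\ell$, which is absurd.
\end{proof}

\begin{theorem}\label{finite}
A subgroup $G\subset\Aut(X)$ lifts to some model if and only if it acts on $N^\perp\subset H^2(X,\Q_\ell(1))$ through a cyclic group. If this group has order $n$, then $G$ and $N$ lift together to a projective model over $W[\zeta_n]$.
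\end{theorem}

To include $p=2$, we work with the prisms $W[u]/u^i$ in place of divided powers. This device is familiar from K.~Ito's deformation theory of prismatic displays \cite{Ito}.

\begin{proof}
The condition is necessary, because $\Aut(Y)$ acts on $T(Y)$ through a cyclic group, and $N^\perp\subset T(Y)\otimes\Q_\ell$.

Conversely, let $f\in G$ generate the image. By Corollary~\ref{finiteorder} and the equality of characteristic polynomials, $G$ also acts on $T$ through $\langle f\rangle$. By Lemma~\ref{cyclo}, $\Phi_n(f)=0$ on $T$. Since $\omega\in T/pT$, some root $\zeta\in\bar K$ of $\Phi_n$ reduces to $\delta(f)$. Write $R=W[\zeta]=W[[u]]/E$ with $E(0)=p$, and let $\pi$ be the image of $u$. Then $B_i=W[u]/u^i$, with $\phi(u)=u^p$, is a bounded prism, and $B_i/E=R/\pi^i$.

Let $\Sigma$ be the locus to which $N$ extends. Recall that it is smooth over $W$ of relative dimension $20-r$. Suppose that we have $X_i\in\Sigma(R/\pi^i)$ to which $G$ extends, with $f$ acting on the $2$-form by $\zeta$. It suffices to lift $X_i$ to $\Sigma(R/\pi^{i+1})$ with the same properties.

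\smallskip\noindent
{\it Step 1.} Choose a basis of $N$ consisting of classes of smooth very ample curves $C_l$. Since $H^1(X,\sO(C_l))=0$, these curves extend to $X_i$ and to all its further lifts in $\Sigma$. The restriction map from $\fM(X_i)$ to the sum of their second prismatic cohomology groups is surjective by \eqref{inj}. Let $\mathfrak T$ be its kernel.

On all these modules the linearized Frobenius is invertible after inverting $E$, and $E$ is a non-zero-divisor in every $B_j$. So a map commuting with Frobenius which vanishes modulo $u^a$ vanishes modulo $u^{pa}$. Such maps are therefore determined by their reductions modulo $u$. It follows that $G$ acts trivially on $H^4$, that it preserves $\mathfrak T$ and acts on it through $\langle f\rangle$, and that $\Phi_n(f)\mathfrak T=0$.

\smallskip\noindent
{\it Step 2.} The Frobenius of $B_{i+1}$ factors through $B_i$. So for every lift $X'\in\Sigma(R/\pi^{i+1})$ of $X_i$ we have canonically
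$$\phi^*\fM(X')=D:=\fM(X_i)\otimes_{B_i,\phi}B_{i+1},\qquad H^2_{\rm dR}(X')=D/E.$$
Let $D_T\subset D$ be the direct summand obtained from $\mathfrak T$. The Hodge line $\Fil^2(X')$ lies in $D_T/E$. Since $X'$ extends to a projective model over $R$, Lemma~\ref{even} shows that $D$ is even and that $q$ vanishes on $\Fil^2(X')$.

We claim that the $G$-equivariant map $X'\mapsto\Fil^2(X')$ is a bijection onto the set of lines in $D_T/E$ which lift $\Fil^2(X_i)$ and on which $q=0$. The source is a torsor under the tangent space of $\Sigma\otimes k$. The target is a torsor under $(\Fil^1\cap T/pT)/k\omega$. Both spaces have dimension $20-r$, by \eqref{inj}. Two lifts glue over the prism $B_{i+1}\times_{B_i}B_{i+1}$. In either torsor, their difference is obtained by base change along the map of prisms
$$B_{i+1}\times_{B_i}B_{i+1}\to W[\epsilon],\qquad(a,b)\mapsto a(0)+\epsilon\,(b-a)/u^i,$$
where $\epsilon^2=\phi(\epsilon)=0$ and $E\mapsto p$. Over $W[\epsilon]$ we apply the crystalline comparison \cite[Thm.~5.2]{BS22}, with the divided power ideal $(p,\epsilon)$. It identifies the map on differences with the Kodaira--Spencer map $v\mapsto\nabla_v\omega$, which is injective. This proves the claim.

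\smallskip\noindent
{\it Step 3.} It remains to find such a line on which $f$ acts by $\zeta$. It will be $G$-stable, so $G$ will extend to the corresponding $X'$. If $n\le2$, any of the lines will do.

Let $n\ge3$ and $\Psi(x)=\Phi_n(x)/(x-\zeta)$. The module $D_T$ is free over $B_{i+1}$, and $D_T/u=T$ is projective over $W[x]/\Phi_n$. So $D_T$ is projective over $B_{i+1}[x]/\Phi_n$. Hence the $2$-form of $X_i$, which is killed by $f-\zeta$, has the form $\Psi(f)\tau$ with $\tau\in D_T/(E,u^i)$. Lift $\tau$ to $\tilde\tau\in D_T\otimes_WR$. Then $\Psi(f)\tilde\tau$ is a $\zeta$-eigenvector in a $p$-torsion-free module, so $q$ vanishes on it. Its image in $D_T/E$ spans the required line.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Non-liftable automorphisms of positive entropy}\label{sec:entropy}

In this section $X$ is supersingular. Recall that $S_{f^j}=S_f$ for $j\ne0$, because the positive powers of a Salem number are Salem numbers of the same degree.

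\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $f^j$ lifts. Then $\NS(Y)_\Q\subset N_\Q$ is $f^j$-stable. The Salem factor is irreducible and occurs once, so $\NS(Y)_\Q$ either contains $S_f$ or is orthogonal to it. The latter is impossible, since $S_f^\perp$ is negative definite. Hence $S_f\cap\NS(Y)$ has rank $d$. It is primitive in $H^2(Y,\Z)$, and Lemma~\ref{planes} gives the condition. By \eqref{witt}, the condition implies $d\le21-\sigma$.

For the converse, replace $f$ by a power which is trivial on $S_f^\perp$ and on $N^\vee/N$. Then $\delta(f)=1$ by Lemma~\ref{chain}. Let $\lambda$ be the Salem number and $h$ an ample class. The eigenvectors $v_\pm=\lim_{j\to\infty}\lambda^{-j}f^{\pm j}h$ are nef, and $v=v_++v_-$ has positive square. A $(-2)$-curve orthogonal to $v$ is orthogonal to $v_+$, hence to $S_f$ by Galois conjugation. The walls of the nef cone are locally finite in the positive cone. So the rational points of $S_f\otimes\R$ near $v$ are nef and big. Thus $(S_f,1)$ is a datum for $\langle f\rangle$, and Theorem~\ref{criterion} applies. The model is projective if $S_f$ contains an ample class.

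If $d\le10$, use instead the saturation of $S_f+\Z h$. It is $f$-stable, since $(f-1)N\subset S_f$, and its rank is at most $11$.
\end{proof}

Let $V$ be a rational quadratic space of signature $(1,\dim V-1)$. For an isotropic vector $e\ne0$ and $v\in e^\perp\setminus\Q e$, the isometry
$$\tau(x)=x+(x,e)v-(x,v)e-q(v)(x,e)e$$
is called a {\it transvection} with {\it centre} $e$ and {\it plane} $\langle e,v\rangle$. It satisfies $(\tau-1)^2x=-2q(v)(x,e)e$, and $q(v)\ne0$.

\begin{lemma}\label{dense}
If the centres of the transvections in a subgroup $\Gamma\subset{\rm O}(V)$ span $V$, then the Zariski closure of $\Gamma$ contains ${\rm SO}(V)$.
\end{lemma}

\begin{proof}
The transvections lie in the identity component of the group of real points of the closure. A non-zero subspace of $V_\R$ stable under them is not orthogonal to all centres, so it contains a centre. Non-proportional isotropic vectors are never orthogonal, so it contains all centres. Thus the identity component acts irreducibly. By \cite[Thm.~1.1]{DO01}, the only connected Lie subgroup of a Lorentz group which acts irreducibly is its full identity component.
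\end{proof}

From now on, $\Gamma$ is the image of $\Aut(X)$ in ${\rm O}(N)$.

\begin{proposition}\label{span}
The centres of the transvections in $\Gamma$ span $N_\Q$. The closure $\Gamma_p$ of $\Gamma$ in ${\rm O}(N\otimes\Z_p)$ is open.
\end{proposition}

\begin{proof}
Let $X(p)$ be the surface of Artin invariant $1$. It has an elliptic fibration with a section of infinite order. See \cite[proof of Lem.~7.7]{EO15} for odd $p$, and \cite{ES15} for $p=2$. A power of the translation by this section acts as a transvection. The surface $X(p)$ also has an automorphism of Salem degree $22$ \cite[Thm.~1.1]{Bra16}, which acts irreducibly on $\NS(X(p))_\Q$. The span of the centres is stable under it. This proves the first assertion for $X(p)$.

In general, $N$ embeds with finite index in $\NS(X(p))$ \cite[Lem.~2.1]{Bra16}. Following {\it loc.\ cit.}, we use the Weyl group of $N$ and $\pm1$ to arrange that the ample cone of $X(p)$ lies in that of $X$. Let $h\in N$ be ample on $X(p)$, and let $\tau$ be a transvection coming from $\Aut(X(p))$, with plane $\langle e,v\rangle$. Put $M=N\cap\langle e,v,h\rangle$. A power $\tau^j$ preserves $N$ and $M$, and is trivial on $M^\vee/M$ and on $M^\perp$. The class $\tau^jh$ is ample on $X$. As $M$ has rank $3$, it lifts by Theorem~\ref{criterion}. So $\tau^j\in\Gamma$ by Lemma~\ref{torelli}. This proves the first assertion.

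The group $\Gamma_p$ is an infinite compact $p$-adic Lie group. By Lemma~\ref{dense}, its Lie algebra is a non-zero ideal of the simple Lie algebra $\mathfrak{so}(N\otimes\Q_p)$. So $\Gamma_p$ is open.
\end{proof}

Fix a transvection $\tau\in\Gamma$ with centre $e$ and plane $\Pi=\langle e,v\rangle$. We may take $e\in N$ primitive and nef, since the rays through the classes $\tau^jh$, with $h$ ample, converge to a ray in $\R e$. For a subspace $S$ of $N_\Q$ or of $N\otimes\Q_p$, let $\bar S\subset N/pN$ be the reduction of its lattice of integral vectors.

\begin{proposition}\label{realize}
Let $Q\subset N/pN$ be a subspace of even dimension $d=2c\ge4$ containing $\bar\Pi$. Then there is an $f\in\Aut(X)$ of Salem degree $d$ such that $S_f/pS_f=Q$ and $S_f$ contains an ample class.
\end{proposition}

\begin{proof}
Choose a subspace $S_0\subset N\otimes\Q_p$ containing $\Pi$ with $\bar S_0=Q$. It has a basis $e,v,x_2,y_2,\dots,x_c,y_c$ with $x_i\in e^\perp$. Adding multiples of $v$, we arrange that $(y_i,v)=0$ and $(x_i,v)=-(y_i,e)$. Then there are $A_i\in\mathfrak{so}(N\otimes\Q_p)$ with $A_ie=x_i$ and $A_iv=y_i$. For large $a$, the elements $\gamma_i=\exp(p^aA_i)$ lie in $\Gamma_p$. Since $p^{-a}(\gamma_i-1)\to A_i$, the subspace
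$$S=\Pi+\gamma_2\Pi+\dots+\gamma_c\Pi$$
converges to $S_0$ in the $p$-adic Grassmannian. So the tuples $(\gamma_i)\in\Gamma_p^{c-1}$ with $\bar S=Q$ form a non-empty open set.

Only finitely many $(-2)$-curves $C$ are orthogonal to $e$, and each condition $(\gamma_2e,C)\ne0$ is open and dense. We can therefore choose the $\gamma_i$ in $\Gamma$ so that $\bar S=Q$ and all these conditions hold. Then $S$ is a rational subspace of dimension $d$, and it contains the ample class $e+\gamma_2e$.

Put $\gamma_1=1$, and let $\Gamma'$ be generated by the $\tau_i=\gamma_i\tau\gamma_i^{-1}$. It preserves $S$ and is trivial on $S^\perp$. The vectors $\gamma_ie$ and $\tau_i\gamma_je$ are centres of transvections in $\Gamma'$. They span $S$, since $(\gamma_ie,\gamma_je)\ne0$ for $i\ne j$. By Lemma~\ref{dense}, $\Gamma'$ is Zariski dense in ${\rm SO}(S)$.

We conclude as in \cite{BC16}. Since $d$ is even, the elements of ${\rm SO}(S)$ which have a root of unity of degree at most $d$ as an eigenvalue form a proper closed subset. Take $f\in\Gamma'$ outside it. Its characteristic polynomial on $S$ has no cyclotomic factor, so it is a Salem polynomial, and $S_f=S\cap N$.
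\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Let $Z$ be a maximal totally singular subspace of $(N/pN)/{\rm rad}$. By \eqref{witt}, $Z^\perp$ is the orthogonal sum of $Z$ and an anisotropic plane, and this plane represents every non-zero element of $\F_p$. The image of $\bar\Pi$ is spanned by two orthogonal vectors, on one of which $q$ vanishes. So it is isometric to a subspace of $Z^\perp$. By Witt's theorem we may choose $Z$ so that this image lies in $Z^\perp$.

The preimage of $Z^\perp$ in $N/pN$ has dimension $12+\sigma$ and contains no hyperbolic plane. Choose in it a subspace $Q_0\supset\bar\Pi$ of dimension $12$. Let $Q\supset Q_0$ be any subspace of $N/pN$ of dimension $d$. If $Q$ contained $U^{d-11}$, then $Q_0$, which has codimension $d-12$ in $Q$, would contain $U$ by Lemma~\ref{planes}. Hence, by Theorem~\ref{B}, no power of the automorphism given by Proposition~\ref{realize} lifts.

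(2) Since $d-11\le10-\sigma$, the space $N/pN$ contains $U^{d-11}$. Its sum with $\bar\Pi$ has dimension at most $\max(2,2d-20)\le d$. Choose $Q$ of dimension $d$ containing this sum, and take $f$ as in Proposition~\ref{realize}. By Hensel's lemma, $S_f\otimes\Z_p$ contains $U^{d-11}\otimes\Z_p$. As $S_f$ contains an ample class, the proof of Theorem~\ref{B} shows that a power of $f$ lifts to a projective model. This power has Salem degree $d$.
\end{proof}

\begin{thebibliography}{KMP16}

\bibitem[BO83]{BO83} P. Berthelot, A. Ogus, {\it F-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow, P. Scholze, {\it Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BS22]{BS22} B. Bhatt, P. Scholze, {\it Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[BC16]{BC16} J. Blanc, S. Cantat, {\it Dynamical degrees of birational transformations of projective surfaces}, J. Amer. Math. Soc. 29 (2016).

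\bibitem[Bra16]{Bra16} S. Brandhorst, {\it Automorphisms of Salem degree 22 on supersingular K3 surfaces of higher Artin invariant}, arXiv:1609.02348.

\bibitem[Bra17]{Bra17} S. Brandhorst, {\it Dynamics on supersingular K3 surfaces and automorphisms of Salem degree 22}, Nagoya Math. J. 227 (2017).

\bibitem[Del81]{Del81} P. Deligne, {\it Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868 (1981).

\bibitem[DO01]{DO01} A. J. Di Scala, C. Olmos, {\it The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001).

\bibitem[ES15]{ES15} N. Elkies, M. Sch\"utt, {\it Genus 1 fibrations on the supersingular K3 surface in characteristic 2 with Artin invariant 1}, Asian J. Math. 19 (2015).

\bibitem[EO15]{EO15} H. Esnault, K. Oguiso, {\it Non-liftability of automorphism groups of a K3 surface in positive characteristic}, Math. Ann. 363 (2015); arXiv:1406.2761.

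\bibitem[EOY16]{EOY16} H. Esnault, K. Oguiso, X. Yu, {\it Automorphisms of elliptic K3 surfaces and Salem numbers of maximal degree}, Algebr. Geom. 3 (2016).

\bibitem[Huy16]{Huy16} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Ill79]{Ill79} L. Illusie, {\it Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'ENS 12 (1979).

\bibitem[Ito]{Ito} K. Ito, {\it Deformation theory for prismatic $G$-displays}, arXiv preprint, 2023.

\bibitem[IIK21]{IIK21} K. Ito, T. Ito, T. Koshikawa, {\it CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021).

\bibitem[Jan17]{Jan17} J. Jang, {\it A lifting of an automorphism of a K3 surface over odd characteristic}, Int. Math. Res. Not. (2017); numbering as in arXiv:1407.5708.

\bibitem[Kat79]{Kat79} N. Katz, {\it Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

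\bibitem[KM74]{KM74} N. Katz, W. Messing, {\it Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem[Kaw95]{Kaw95} Y. Kawamata, {\it Unobstructed deformations II}, J. Algebraic Geom. 4 (1995).

\bibitem[KMP16]{KMP16} W. Kim, K. Madapusi Pera, {\it 2-adic integral canonical models}, Forum Math. Sigma 4 (2016).

\bibitem[LM18]{LM18} M. Lieblich, D. Maulik, {\it A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. 25 (2018).

\bibitem[LO15]{LO15} M. Lieblich, M. Olsson, {\it Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'ENS 48 (2015).

\bibitem[MP15]{MP15} K. Madapusi Pera, {\it The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).

\bibitem[MM64]{MM64} T. Matsusaka, D. Mumford, {\it Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

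\bibitem[Mau14]{Mau14} D. Maulik, {\it Supersingular K3 surfaces for large primes}, Duke Math. J. 163 (2014).

\bibitem[NO85]{NO85} N. Nygaard, A. Ogus, {\it Tate's conjecture for K3 surfaces of finite height}, Ann. of Math. 122 (1985).

\bibitem[Ogu79]{Ogu79} A. Ogus, {\it Supersingular K3 crystals}, Ast\'erisque 64 (1979).

\bibitem[RS81]{RS81} A. N. Rudakov, I. R. Shafarevich, {\it Surfaces of type K3 over fields of finite characteristic}, Current Problems in Mathematics 18, Moscow, 1981.

\bibitem[Sch16]{Sch16} M. Sch\"utt, {\it Dynamics on supersingular K3 surfaces}, Comment. Math. Helv. 91 (2016).

\bibitem[Shi16]{Shi16} I. Shimada, {\it Automorphisms of supersingular K3 surfaces and Salem polynomials}, Exp. Math. 25 (2016).

\bibitem[Yu18]{Yu18} X. Yu, {\it Elliptic fibrations on K3 surfaces and Salem numbers of maximal degree}, J. Math. Soc. Japan 70 (2018).

\end{thebibliography}

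\end{document}
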